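\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Maslov}{\operatorname{Maslov}}
\newcommand{\head}[1]{\medskip\noindent{\sc #1:}}

\begin{document}

\title{Rigidity of special fibers\\ without index computations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Entov and Polterovich proved that the special fiber of a
Hamiltonian torus action on a spherically monotone symplectic manifold
is superheavy, and hence strongly and stably non-displaceable. We give
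a short proof in which no Conley--Zehnder index is computed. After a
small cosine is added to the square of the moment map of a circle
action, the linearized flow along every closed orbit becomes that of
the action itself. The required estimate then follows from periodicity
and compactness. Stable non-displaceability of the fiber is obtained
without the product formula for spectral invariants.
\end{abstract}

\section{Introduction and main results}

\subsection{Three kinds of non-displaceability}

Let $(M^{2n},\omega)$ be a closed connected symplectic manifold. A
closed set $X\subset M$ is {\it non-displaceable} if it meets its image
under every Hamiltonian diffeomorphism. Two stronger properties are
studied in \cite{EP}.

\head{Strong non-displaceability} $X$ meets its image under every
symplectomorphism of $M$.

\head{Stable non-displaceability} $X\times\{r=0\}$ is non-displaceable
in $M\times T^*\SP^1$. Here $T^*\SP^1$ has coordinates $r\in\R$,
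$\theta\in\R/\Z$ and the form $dr\wedge d\theta$. We shall also use its
quotients $\T^2_R$ by the shifts $r\mapsto r+R$, $R>0$.

\subsection{Heavy and superheavy sets}

Both properties can be detected by Floer theory. Fix the base field
$\Z_2$ or $\C$. Write $c(a,H)$ for the spectral number of a Hamiltonian
$H$ and a non-zero quantum homology class $a$, and abbreviate
$c(H):=c([M],H)$. A non-zero idempotent $a\in QH_{2n}(M)$ defines the
partial symplectic quasi-state \cite{EP-qst,EP}
\[
\zeta(a,H):=\lim_{l\to+\infty}\frac{c(a,lH)}{l},\qquad H\in C^\infty(M).
\]
A closed set $X$ is {\it heavy} with respect to $a$ if
$\zeta(a,H)\geq\inf_XH$ for all $H$, and {\it superheavy} if
$\zeta(a,H)\leq\sup_XH$ for all $H$.

In the next statement we assume, as in \cite{EP}, that Floer theory and
spectral numbers have their usual properties on $M$ and on
$M\times\T^2_R$. This holds for all spherically monotone $M$.

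\begin{thm}[{\cite[Theorem 1.2]{EP}}]\label{thm-hier}
Fix a non-zero idempotent $a$.
\begin{itemize}
\item[(i)] Superheaviness implies heaviness. The converse may fail.
\item[(ii)] Heavy sets are stably non-displaceable.
\item[(iii)] A superheavy set and a heavy set always meet. Consequently,
no symplectic isotopy displaces a superheavy set, and such a set is
strongly non-displaceable if all symplectomorphisms preserve $a$.
\end{itemize}
\end{thm}

\subsection{Special fibers of torus actions}

Suppose that $M$ is {\it spherically monotone}: $[\omega]=\kappa c_1$ on
$\pi_2(M)$, with $\kappa>0$. Let $F$ generate a loop of Hamiltonian
diffeomorphisms. Its orbits are contractible. Span the orbit of a point
$x$ by a disc $u$. In a symplectic trivialization of $u^*TM$ the
linearized flow is a loop $B$ of symplectic matrices. Put
\begin{equation}\label{eq-I}
I(F):=-\cA_F(x,u)-\frac{\kappa}{2}\Maslov(B),
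\end{equation}
where $\cA_F$ is the action (see Section~\ref{sec-prelim} for the
conventions). This number is independent of $x$ and $u$. On Hamiltonians
of zero mean it is the {\it mixed action-Maslov homomorphism} of
\cite{Pol}. We use \eqref{eq-I} without normalizing $F$, so that
$I(F-b)=I(F)+b$ for $b\in\R$.

Consider a Hamiltonian $\T^k$-action on $M$ whose moment map
$\Phi=(\Phi_1,\ldots,\Phi_k)$ has zero mean. Its {\it special point} and
{\it special fiber} are
\[
p_{spec}:=\big(-I(\Phi_1),\ldots,-I(\Phi_k)\big),\qquad
L:=\Phi^{-1}(p_{spec}).
\]
Our main purpose is a new proof of the following result.

\begin{thm}[{\cite[Theorem 1.9]{EP}}]\label{thm-main}
For any Hamiltonian torus action on a spherically monotone $M$, the
special fiber $L$ is non-empty and superheavy with respect to every
non-zero idempotent in $QH_{2n}(M)$. It is strongly and stably
non-displaceable.
\end{thm}

\subsection{Discussion of the proofs}

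Let $K$ generate a circle action, with $I(K)=0$. The strategy of
\cite[Section 9]{EP}, which we keep, is to bound the spectral number of
a steep convex function $h(K)$ by means of a combination $D$ of the
action and the index that does not depend on the spanning disc. On the
level $K=y$ the flow of $h(K)$ is that of $h'(y)K$. However, the two
linearized flows differ by a shear of size $h''(y)$, which becomes
unbounded as $h$ gets steeper.

Entov and Polterovich handle this by deducing from Leray's formula that
the Robbin--Salamon index is a quasi-morphism. They then iterate orbits
to remove finite stabilizers, and calculate $D$ up to a bounded error,
separately for constant and non-constant orbits. Tori are reduced to
circles by the Fourier transform. The closest later work is by Ishikawa
\cite[Sections 3 and 6]{Ish}. He controls the shear by a rank inequality
for the Robbin--Salamon index and obtains sharper estimates, which also
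bound a Hofer--Zehnder capacity.

We replace this index theory by two observations.

\head{The shear can be avoided} Non-constant closed orbits occur only
where $h'$ belongs to a fixed discrete set. We choose $h$ so that $h''$
vanishes at all such points. Then at each closed orbit $h(K)$ has exactly
the same linearized flow as a multiple $sK$ of $K$.

\head{Multiples of $K$ need no calculation} The condition $I(K)=0$ makes
$D_{sK}$ periodic in $s$. So it is bounded above by compactness, whatever
the stabilizers and the weights of the action are.

\medskip
Thus all that we need about the Conley--Zehnder index, beyond its
invariance properties, is its local boundedness and its behavior under
multiplication by a loop. The price is that our constants are not
explicit, which does not matter for Theorem~\ref{thm-main}.

Several auxiliary ideas are borrowed. The upper semicontinuous extension
of the index is classical, cf.\ \cite{Long} and \cite[Section 3]{Ish}.
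Lemmas~\ref{lem-usc} and \ref{lem-carrier} play the role of
\cite[Proposition 9.3]{EP}. The sum of squares by which we pass from
circles to tori is that of \cite[Lemma 2.9]{Ish}. The formal arguments
for parts (i) and (iii) of Theorem~\ref{thm-hier} are essentially those
of \cite{EP}. Cutting $\T^2_R$ into thin annuli is a device from
\cite[Section 7]{EP}; see \cite{CZh} for a related argument. Those two
papers use the product formula \cite[Theorem 5.1]{EP} to treat stable
displaceability. For the special fiber we simply apply the
superheaviness statement on $M\times\T^2_R$ instead. None of the results
of \cite{EP} or \cite{Ish} is assumed below.

\head{Organization of the paper} Section~\ref{sec-prelim} lists the
standard facts we use and introduces $D$. Section~\ref{sec-heavy} treats
non-displaceability and proves Theorem~\ref{thm-hier}.
Theorem~\ref{thm-main} is proved in Section~\ref{sec-special}.

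\section{Preliminaries on spectral numbers and indices}\label{sec-prelim}

Hamiltonians are smooth and $1$-periodic in time, and
$\omega(\cdot,X_H)=dH$. Let $f_t$ be the flow of $H$. Denote by $\Fix(H)$
the set of points $x$ whose orbit $\{f_tx\}_{t\in[0,1]}$ is closed and
contractible. If a disc $u$ spans this orbit, the {\it action} is
\[
\cA_H(x,u):=\int_0^1H(f_tx,t)\,dt-\int u^*\omega .
\]
A symplectic trivialization of $u^*TM$ turns $\{d_xf_t\}$ into an
identity-based path $A_H(x,u)$ in $Sp(2n)$. It is well defined up to
conjugation and homotopy with fixed ends. A path $A$ is
{\it non-degenerate} if $1$ is not an eigenvalue of $A(1)$, and $H$ is
non-degenerate if all the paths $A_H(x,u)$ are. Such Hamiltonians are
$C^\infty$-dense.

\subsection{The Conley--Zehnder index}

Give the continuous identity-based paths in $Sp(2n)$ the uniform
topology. The non-degenerate ones form an open dense subset. The
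Conley--Zehnder index $CZ$ is a locally constant, conjugation-invariant,
integer-valued function on this subset, and
$CZ(BA)=CZ(A)+\Maslov(B)$ for every identity-based loop $B$
\cite[Section 2.4]{Sal}. In our normalization a full counterclockwise
turn of $\R^2$ has Maslov index $2$, and a non-degenerate maximum of a
$C^2$-small function, with the constant disc, has $CZ=-n$.

Near any path $A$, degenerate or not, $CZ$ takes finitely many values
(cf.\ \cite{Long} and \cite[Remark 3.2]{EP}). Indeed, let $U$ be a small
contractible semialgebraic open neighborhood of $A(1)$. A path close to
$A$ is homotopic with fixed ends to $A$ followed by a path in $U$. Its
index therefore depends only on the component of
$\{S\in U:\det(S-\mathbf 1)\neq0\}$ in which it ends, and a semialgebraic
set has finitely many components. So we may define an integer
\[
\mu(A):=\limsup_{A'\to A}CZ(A'),
\]
where $A'$ runs over non-degenerate paths. The function $\mu$ extends
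$CZ$. It is upper semicontinuous and conjugation-invariant by
construction. Multiplication by a loop $B$ is a homeomorphism of the path
space preserving non-degeneracy, so
\begin{equation}\label{eq-loop}
\mu(BA)=\mu(A)+\Maslov(B).
\end{equation}
Taking $B$ contractible, we see that $\mu$ is invariant under homotopies
with fixed ends. In particular, \eqref{eq-loop} also holds for the path
``$B$ followed by $A$''.

\subsection{Spectral numbers}

We use the following standard properties. See \cite{Sch,Oh} and
\cite[Section 12.4]{MS} for the first five, and \cite{Ush} for the last.

\begin{description}
\item[(Normalization)] $c(0)=0$.
\item[(Monotonicity)] $c(a,F)\leq c(a,G)+\max(F-G)$. In particular,
$c(a,\cdot)$ is continuous in the uniform norm.
\item[(Triangle inequality)] $c(a*b,F+G)\leq c(a,F)+c(b,G)$ if $a*b\neq0$
and $F,G\in C^\infty(M)$ Poisson-commute.
\item[(Invariance)] $c(a,H\circ\psi)=c(\psi_*a,H)$ for every
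symplectomorphism $\psi$.
\item[(Spectrality)] If $M$ is spherically monotone and $H$ is
non-degenerate, then $c(H)=\cA_H(x,u)$ for some pair $(x,u)$ with
$CZ(A_H(x,u))=-n$. If $\pi_2(M)=0$, then $c(H)$ is the action of a
contractible closed orbit for every $H$.
\item[(Displacement)] If $F\in C^\infty(M)$ is non-negative and has
displaceable support, then $\sup_{l>0}c(lF)<\infty$.
\end{description}

Spectrality is needed only for the unity $[M]$, where it is insensitive
to the choice of the Novikov ring. (Enlarging the ring as in \cite{EP}
replaces the usual Floer complex by a completed direct sum of its shifted
copies, and $[M]$ lies in the original copy.)

Applying the triangle inequality to $a=a*[M]$ and to $a=a*a$, we get for
every non-zero idempotent $a$
\begin{equation}\label{eq-zeta}
\zeta(a,H)\leq\zeta([M],H),\qquad \zeta(a,H)+\zeta(a,-H)\geq0 .
\end{equation}

\subsection{The action corrected by the index}

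Let $M$ be spherically monotone. For $x\in\Fix(H)$ put
\[
D_H(x):=\cA_H(x,u)+\frac{\kappa}{2}\,\mu\big(A_H(x,u)\big).
\]
Attaching a sphere $S$ to $u$ lowers the action by
$\omega(S)=\kappa c_1(S)$ and multiplies the path by a loop of Maslov
index $2c_1(S)$. By \eqref{eq-loop}, $D_H(x)$ does not depend on $u$.

\begin{lemma}\label{lem-usc}
Suppose that $H_j\to H$ in $C^\infty$, that $x_j\in\Fix(H_j)$ and that
$x_j\to x$. Then $x\in\Fix(H)$ and $\limsup D_{H_j}(x_j)\leq D_H(x)$.
\end{lemma}

\begin{proof}
The orbits of $x_j$ converge smoothly to the orbit of $x$, which is
therefore closed and contractible. Span it by a disc $u$. Deforming $u$
slightly near the boundary, we get discs $u_j$ that span the orbits of
$x_j$ and converge to $u$ in $C^1$. Carry a trivialization of $u^*TM$
along these deformations. Then the actions converge and the matrix paths
converge uniformly. The claim follows since $\mu$ is upper
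semicontinuous.
\end{proof}

\begin{lemma}\label{lem-carrier}
For every $H$ there is $x\in\Fix(H)$ with $c(H)\leq D_H(x)+n\kappa/2$.
\end{lemma}

\begin{proof}
Take non-degenerate $H_j\to H$. By spectrality,
$c(H_j)=D_{H_j}(x_j)+n\kappa/2$ for some $x_j\in\Fix(H_j)$. Pass to a
subsequence along which $x_j$ converges and apply Lemma~\ref{lem-usc}.
\end{proof}

\section{Non-displaceability of (super)heavy sets}\label{sec-heavy}

\noindent{\bf Proof of Theorem~\ref{thm-hier} (i) and (iii):}
Let $X$ be superheavy. By \eqref{eq-zeta},
$\zeta(a,H)\geq-\zeta(a,-H)\geq\inf_XH$, so $X$ is heavy. The converse
fails by Example~\ref{ex-meridian} below. If a heavy set $Y$ were
disjoint from $X$, a function $H$ equal to $0$ on $X$ and to $1$ on $Y$
would satisfy $1\leq\zeta(a,H)\leq0$. Finally, let $\psi$ be a
symplectomorphism preserving $a$, for instance one isotopic to the
identity. By invariance $\psi(X)$ is heavy, so it meets $X$. \qed

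\medskip
Stable non-displaceability will come from the following criterion.

\begin{lemma}\label{lem-stable}
Let $X\subset M$ be closed. If for every $R>0$ the set $X\times\T^2_R$
is heavy with respect to $[M\times\T^2_R]$, then $X$ is stably
non-displaceable.
\end{lemma}

\begin{proof}
Suppose that a Hamiltonian isotopy of $M\times T^*\SP^1$ displaces
$X\times\{r=0\}$. We may take it compactly supported, and then for large
$R$ it can be viewed as a Hamiltonian isotopy of $M':=M\times\T^2_R$. It
displaces $U\times\{|r|<\delta\}$ for some neighborhood $U$ of $X$ and
some $\delta>0$. Conjugating by translations in $r$, we see that all the
sets $U\times\{|r-r_0|<\delta\}$ are displaceable.

Choose a smooth $F:M\to[0,1]$ supported in $U$ and equal to $1$ on $X$,
and regard it as a function on $M'$. Let $\varrho_j(r)$ be a finite
partition of unity on $\R/R\Z$ subordinate to open intervals of length
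$2\delta$. The functions $F\varrho_j$ Poisson-commute and have
displaceable supports. Hence on $M'$ the numbers
$c(lF)\leq\sum_jc(lF\varrho_j)$ are bounded above for $l>0$. Thus
$\zeta([M'],F)\leq0$, although $F=1$ on the heavy set $X\times\T^2_R$.
This is a contradiction.
\end{proof}

The rest of this section is not needed for Theorem~\ref{thm-main}.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm-hier} (ii):}
Put $M':=M\times\T^2_R$. We claim that
\begin{equation}\label{eq-stab}
c([M],F)\leq c([M'],F)\qquad\text{for all }F\in C^\infty(M).
\end{equation}
Let $G$ be a non-degenerate Hamiltonian on $M$. Let $g$ be a $C^2$-small
Morse function on $\T^2_R$ with four critical points, and let $z$ be its
maximum point. The Floer complex of $g$ has zero differential, and $z$
represents $[\T^2_R]$. For a split almost complex structure, the Floer
complex of $G+g$ is the tensor product of the two complexes, the actions
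add, and $[M']$ corresponds to $[M]\otimes[\T^2_R]$. So the coefficient
of $z$ in any cycle representing $[M']$ is a cycle representing $[M]$.
This gives $c([M],G)+g(z)\leq c([M'],G+g)$. Letting $G\to F$ and $g\to0$
we obtain \eqref{eq-stab}.

Now let $X$ be heavy with respect to $a$. Given $H\in C^\infty(M')$ and
$\varepsilon>0$, choose $F\in C^\infty(M)$ with $F\leq H$ and
$\inf_XF\geq\inf_{X\times\T^2_R}H-\varepsilon$, by approximating the
minimum of $H$ along $\T^2_R$. By \eqref{eq-stab} and \eqref{eq-zeta},
\[
\zeta([M'],H)\geq\zeta([M'],F)\geq\zeta(a,F)\geq
\inf_{X\times\T^2_R}H-\varepsilon .
\]
Hence $X\times\T^2_R$ is heavy, and Lemma~\ref{lem-stable} applies. \qed

\begin{exam}\label{ex-meridian}
Let $g=\cos2\pi r$ on $\T^2_1$, and let $\lambda>0$. The contractible
closed orbits of $\lambda g$ are its critical points, so
$c(\lambda g)=\pm\lambda$. Since $-g$ is a translate of $g$, we have
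$0\leq c(\lambda g)+c(-\lambda g)=2c(\lambda g)$. Thus
$c(\lambda(g-1))=0$ for all $\lambda>0$. For any $H$ and $\varepsilon>0$,
we have $H\geq\inf_{r=0}H-\varepsilon+\lambda(g-1)$ once $\lambda$ is
large. Therefore the meridian $\{r=0\}$ is heavy with respect to the
unity. It is disjoint from a translate of itself, so it is not
superheavy.
\end{exam}

\section{Rigidity of special fibers}\label{sec-special}

In this section $M$ is spherically monotone.

\subsection{Circle actions}

Let $K\in C^\infty(M)$ generate a flow $\phi_t$ with
$\phi_1=\mathrm{id}$, and assume that $I(K)=0$. Then $I(jK)=jI(K)=0$ for
all $j\in\Z$.

\begin{prop}\label{prop-circle}
The numbers $c(EK^2/2)$, $E\geq1$, are bounded above.
\end{prop}

We first consider the multiples of $K$.

\begin{lemma}\label{lem-linear}
There is a constant $C$ such that $D_{sK}(x)\leq C$ for all $s\in\R$ and
all $x\in\Fix(sK)$.
\end{lemma}

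\begin{proof}
Write $s=j+\sigma$, where $j$ is the integer obtained by rounding $s$
towards zero. Up to reparametrization, the orbit of $x$ under $sK$ is its
orbit under $jK$ followed by its orbit under $\sigma K$. The orbit under
$jK$ is closed and contractible, hence $x\in\Fix(\sigma K)$. Span these
two orbits by discs, trivialize $TM$ over them using the same frame at
$x$, and join the discs at $x$. Then the actions add. Since
$\phi_j=\mathrm{id}$, the matrix path of $sK$ is the matrix loop of $jK$
followed by the matrix path of $\sigma K$. By \eqref{eq-loop} and
\eqref{eq-I},
\[
D_{sK}(x)=D_{\sigma K}(x)-I(jK)=D_{\sigma K}(x).
\]
By Lemma~\ref{lem-usc}, the set of pairs $(\sigma,x)\in[-1,1]\times M$
with $x\in\Fix(\sigma K)$ is compact, and $D_{\sigma K}(x)$ is an upper
semicontinuous real-valued function on it. Such a function is bounded
above.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{prop-circle}:}
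A circle action on a closed manifold has finitely many distinct
stabilizers. Let $m\geq1$ be a common multiple of the orders of the
finite ones. Then
\begin{equation}\label{eq-m}
\phi_sx=x\ \text{ and }\ d_xK\neq0\quad\Longrightarrow\quad
s\in\tfrac1m\Z .
\end{equation}

\head{Choice of the Hamiltonian} For $E\geq1$ put
\[
h(y):=\frac{Ey^2}{2}-\frac{1-\cos(2\pi mEy)}{4\pi^2m^2E}.
\]
Then $h(0)=0$, $\ Ey^2/2\leq h(y)+1$, and
\[
h'(y)=Ey-\frac{\sin(2\pi mEy)}{2\pi m},\qquad
h''(y)=E\big(1-\cos(2\pi mEy)\big)\geq0 .
\]
The function $h'$ is strictly increasing. For $j\in\Z$ it takes the value
$j/m$ at the point $y=j/(mE)$, where $h''$ vanishes. Hence
\begin{equation}\label{eq-flat}
h'(y)\in\tfrac1m\Z\quad\Longrightarrow\quad h''(y)=0 .
\end{equation}

\head{Comparison with a multiple of $K$} The flow of $H:=h\circ K$ is
$f_t(z)=\phi_{th'(K(z))}(z)$. Take any $x\in\Fix(H)$, and put $y:=K(x)$
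and $s:=h'(y)$. Then $f_tx=\phi_{ts}x$, so $x\in\Fix(sK)$. By the chain
rule,
\[
d_xf_t(\xi)=d_x\phi_{ts}(\xi)+t\,h''(y)\,d_xK(\xi)\,X_K(\phi_{ts}x).
\]
The last term is zero: either $d_xK=0$, or else $h''(y)=0$ by
\eqref{eq-m} and \eqref{eq-flat}. Thus $H$ and $sK$ have the same orbit
through $x$ and the same linearized flow along it. In the definition of
$D$ only the values of the two Hamiltonians differ, and so
\[
D_H(x)=D_{sK}(x)+h(y)-yh'(y).
\]
Convexity gives $h(y)-yh'(y)\leq h(0)=0$. Hence $D_H(x)\leq C$ by
Lemma~\ref{lem-linear}. Monotonicity and Lemma~\ref{lem-carrier} now
yield
\[
c(EK^2/2)\leq c(H)+1\leq C+\frac{n\kappa}{2}+1 ,
\]
and the right-hand side does not depend on $E$. \qed

\subsection{Proof of Theorem~\ref{thm-main}}

\head{Superheaviness} Each function $K_i:=\Phi_i+I(\Phi_i)$ generates a
circle action and satisfies $I(K_i)=0$. These functions Poisson-commute,
and $L$ is the zero set of
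\[
Q:=\tfrac12\,(K_1^2+\ldots+K_k^2).
\]
By Proposition~\ref{prop-circle} and the triangle inequality, there is a
constant $C_0$ such that $c(EQ)\leq C_0$ for all $E\geq1$. Since
$c(EQ)\geq E\min Q$, we have $\min Q=0$, that is, $L\neq\emptyset$.

Let $F\in C^\infty(M)$ and $\varepsilon>0$. The function $Q$ is positive
on the compact set $\{F\geq\max_LF+\varepsilon\}$, so
$F\leq\max_LF+\varepsilon+EQ$ on $M$ for large $E$. Applying monotonicity
and letting $\varepsilon\to0$, we get
\[
c(F)\leq\max_LF+C_0\qquad\text{for all }F\in C^\infty(M).
\]
Replace $F$ by $lF$, divide by $l$ and let $l\to+\infty$. Together with
\eqref{eq-zeta} this gives
\[
\zeta(a,F)\leq\zeta([M],F)\leq\max_LF
\]
for every non-zero idempotent $a$. So $L$ is superheavy with respect to
$a$.

\head{Non-displaceability} Theorem~\ref{thm-hier} (iii) with $a=[M]$
shows that $L$ is strongly non-displaceable.

For any $R>0$ the manifold $M\times\T^2_R$ is spherically monotone with
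the same $\kappa$, and $\T^k$ acts on it through the first factor.
Evaluating \eqref{eq-I} on a disc in a slice $M\times\{\text{point}\}$,
we see that this action has the same special point. Its special fiber is
therefore $L\times\T^2_R$. By what we have just proved, this set is
superheavy, and hence heavy, with respect to the unity. By
Lemma~\ref{lem-stable}, $L$ is stably non-displaceable. \qed

\end{document}
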